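\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\Princ}{Princ}
\DeclareMathOperator{\Ji}{Ji}
\DeclareMathOperator{\Down}{Down}
\DeclareMathOperator{\Alphs}{Alph}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frame}{Frame}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\ee}{\mathfrak{e}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{illustration}[theorem]{Illustration}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[The fewest principal congruences]{Representing a distributive lattice\\ with the fewest principal congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite distributive lattice $D$, let $\mu(D)$ be the least number of join-reducible principal congruences in a finite lattice with congruence lattice $D$. G.~Gr\"atzer and H.~Lakser proved that $D$ has a minimal representation, equivalently $\mu(D)\le 1$, iff $D$ has at most two dual atoms.

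For any number $k$ of dual atoms, we prove the sharp bounds $\binom k2\le\mu(D)\le 2^k-k-1$, and we characterize the lattices attaining the lower bound. For $n$ join-irreducible elements, the largest value of $\mu(D)$ is of order $n^3$. We also determine all lattices, finite or infinite, that have a minimal representation, and we lower the length of the Gr\"atzer--Lakser representations from $10$ to the optimal value $8$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
Every finite lattice $L$ has among its principal congruences the zero congruence, the unit congruence, and the join-irreducible congruences. A lattice $L$, finite or not, with no principal congruences other than these is a \emph{minimal representation} of $D\cong\Con L$. The following is the main result of G.~Gr\"atzer and H.~Lakser \cite{GL}.

\begin{theorem}[\cite{GL}]\label{T:GL}
The finite distributive lattices with a finite minimal representation are exactly those with at most two dual atoms. The representation can be chosen of length at most $10$.
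\end{theorem}

For three or more dual atoms, this does not tell us how many further principal congruences are needed. Call an element \emph{join-reducible} if it is neither zero nor join-irreducible. For a finite distributive lattice $D$, let $\mu(D)$ be the least number of join-reducible principal congruences of a finite lattice $L$ with $\Con L\cong D$. So the least possible size of $\Princ L$, the set of principal congruences of $L$, is
\[
1+|\Ji D|+\mu(D).
\]
Theorem~\ref{T:GL} says that $\mu(D)=0$ for one dual atom, $\mu(D)=1$ for two, and $\mu(D)\ge2$ otherwise.

\smallskip
\textbf{Problem.} How small and how large can $\mu(D)$ be? What becomes of Theorem~\ref{T:GL} for infinite lattices, and what is the best bound on the length?

\subsection{Two illustrations}
The number of dual atoms does not determine $\mu(D)$.

\begin{illustration}\label{I:Boolean}
If $D$ is the Boolean lattice with $k$ atoms, then $\mu(D)=\binom k2$.
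\end{illustration}

The chain of length $k$ represents $D$, and its join-reducible principal congruences correspond to its $\binom k2$ intervals of length at least $2$. By Lemma~\ref{L:lower}, no lattice does better. In particular, $\mu(D)=3$ for $k=3$.

\begin{illustration}
The free distributive lattice $D$ on three generators has three dual atoms, and $\mu(D)=4$.
\end{illustration}

This is a case of Corollary~\ref{C:three}.

\subsection{The results}

\begin{theorem}\label{T:main}
Let $D$ be a finite distributive lattice with $k\ge1$ dual atoms. Then
\[
\binom k2\le\mu(D)\le 2^k-k-1.
\]
For every $k$, both bounds are attained.
\end{theorem}

The two bounds agree for $k\le2$, and the lower bound is at least $3$ for $k\ge3$. So we recover the characterization in Theorem~\ref{T:GL}. Note that the upper bound does not depend on the size of $D$.

To describe the case of equality, let $P=\Ji D$ and let $M$ be the set of maximal elements of $P$; then $|M|=k$. For $R\subseteq P$, let $M(R)$ be the set of elements of $M$ above some element of $R$. A nonempty set $R\subseteq P$ is \emph{connected} if its comparability graph is.

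A \emph{factor} of a word $\ww$ is a possibly empty block of consecutive letters, and $\Alphs\ww$ is the family of the letter sets of the factors. We call $\ww$ a \emph{caterpillar word} if any two consecutive occurrences of a letter have exactly one position between them, and the letter in that position occurs only once in $\ww$. An example is $abacadefe$.

\begin{theorem}\label{T:equal}
Let $D$ be a finite distributive lattice with $k\ge 1$ dual atoms. Then $\mu(D)=\binom k2$ iff there is a caterpillar word $\ww$ with letter set $M$ such that $M(R)\in\Alphs\ww$ for every connected $R\subseteq P-M$.
\end{theorem}

\begin{corollary}\label{C:three}
Let $D$ have three dual atoms. If the meet of two elements of $M$ is below the third, then $\mu(D)=3$. Otherwise, $\mu(D)=4$.
\end{corollary}

We do not have a formula for $\mu(D)$ covering every $D$ with $k\ge4$. In terms of $|\Ji D|$, we find the order of magnitude of the worst case.

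\begin{theorem}\label{T:cubic}
If a finite distributive lattice $D$ has $n$ join-irreducible elements, then $\mu(D)\le\binom{n+1}3$. There is a constant $c>0$ such that, for every $n\ge2$, some such $D$ satisfies $\mu(D)\ge cn^3$.
\end{theorem}

Finally, we remove finiteness from Theorem~\ref{T:GL} and find the optimal length. We write $\Down P$ for the lattice of down-sets of an ordered set $P$.

\begin{theorem}\label{T:minimal}\hfill
\begin{enumerate}
\item A lattice $D$ with more than one element has a minimal representation iff $D\cong\Down P$, where $P$ has a cofinal subset that is a chain or has two elements.
\item If $P$ has a cofinal subset with one or two elements, then $\Down P$ has a minimal representation of length at most $8$, which is finite if $P$ is finite.
\item There is a finite distributive lattice with two dual atoms that has no minimal representation of length less than $8$.
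\end{enumerate}
\end{theorem}

Section~\ref{S:lower} contains the lower bounds on $\mu(D)$, and Section~\ref{S:prelim} the tools for our constructions. The four theorems are proved in Sections~\ref{S:hub}--\ref{S:minimal}.

\subsection{Related results}
Theorem~\ref{T:GL} is the closest earlier result. Its case of one dual atom rests on G.~Gr\"atzer \cite{G13}, where every bounded ordered set is represented as $\Princ L$; see also \cite{GLa}. G.~Cz\'edli \cite{C16} extended the result of \cite{G13} to ordered sets with a zero and a cofinal chain. The sufficiency of a cofinal chain in Theorem~\ref{T:minimal}(i) is a variant of his theorem, and our proof follows his transfinite plan. In \cite{Cb} and \cite{Cc}, he found the finite $D$ in which every subset containing $0$, $1$, and $\Ji D$ occurs as $\Princ L$.

The idea of reading principal congruences off a colored chain is from G.~Gr\"atzer \cite{G17}. Our frames, and our way of forcing one congruence below another, are adapted from \cite{G13} and \cite{G17}. Inflation generalizes A.~Day's doubling of a convex set \cite{Day}. Section~\ref{S:equal} uses a version of the bridge of \cite{GL}, and Section~\ref{S:cubic} uses the grid method of G.~Gr\"atzer, H.~Lakser, and E.\,T.~Schmidt \cite{GLS}.

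\subsection{Notation}
For basic concepts, see \cite{CFL2}. Throughout, $D=\Down P$ with $P$ nonempty, and we identify $p\in P$ with the down-set it generates. We write $M(r)$ for $M(\{r\})$.

For a nonempty subset $X$ of a lattice $L$, let $\con(X)$ be the least congruence collapsing $X$. If $X$ is finite or $L$ is of finite length, then $\con(X)=\con(\bigwedge X,\bigvee X)$ is principal. Clearly,
\begin{equation}\label{E:union}
\con(X\cup Y)=\con(X)\vee\con(Y)\quad\text{if }X\cap Y\ne\varnothing.
\end{equation}

An \emph{edge} is a prime interval, and its \emph{color} is the congruence it generates. If a join of congruences collapses an edge, then so does one of the joinands. If $L$ is of finite length, then $\Con L=\Down P$, where $P$ is the ordered set of colors. In this case, $X\subseteq L$ is \emph{connected} if it is connected in the covering graph; then $\con(X)$ is the join of the colors of the edges contained in $X$.

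\section{Principal congruences that cannot be avoided}\label{S:lower}

\subsection{Words}
Let $\Con L=\Down P$, where $P$ has a cofinal antichain $M$ of finite size $k$. The \emph{trace} of a congruence is the set of elements of $M$ below it. The trace of a join is the union of the traces, and a congruence whose trace has at least two elements is join-reducible. Let $\Tr L$ be the family of traces of principal congruences.

\begin{lemma}\label{L:lower}
If a word $\ww$ has $k$ distinct letters, then at least $\binom k2$ members of $\Alphs\ww$ have two or more elements. The same holds for $\Tr L$, whether or not $L$ is finite.
\end{lemma}

\begin{proof}
Number the letters by first appearance. The factors ending at the first occurrence of the $j$-th letter have letter sets of sizes $2,\dots,j$, among others. These sets contain the $j$-th letter and no later one. Summing over $j$ gives $\binom k2$ sets.

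Each $p\in M$ is completely join-irreducible, hence principal. So $\bigvee M=\con(a,b)$ for some $a,b\in L$. Choose $a=x_0,\dots,x_m=b$ so that each $\con(x_{i-1},x_i)$ is below an element of $M$. The traces of these congruences have at most one element each, and their union is $M$. Read in order, they form a word $\ww$ with letter set $M$. By \eqref{E:union}, $\Alphs\ww\subseteq\Tr L$.
\end{proof}

\subsection{Tracks}
Let $L$ be of finite length. The \emph{track} $T_r$ of a color $r$ is the union of all intervals $I$ with $\con(I)=r$. By \eqref{E:union}, if an edge of color $q$ meets $T_r$, then $r\vee q$ is principal.

We use R.\,P.~Dilworth's description of principal congruences \cite{Dil} in the following form. If $I$ is an interval and $\con(I)$ collapses the edge $\ee$, then there is a finite sequence of intervals from $I$ to $\ee$ in which every term is a subinterval of, or is perspective to, the preceding term.

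\begin{lemma}\label{L:track}
Every track is connected. If $r\prec s$ in $P$, then some interval $I$ with $\con(I)=s$ contains an edge of color $r$, so $T_r$ meets $T_s$; moreover, $T_s$ contains a chain of length $3$.
\end{lemma}

\begin{proof}
Fix an edge $\ee$ of color $r$ and let $\con(I)=r$. In a sequence from $I$ to $\ee$, all terms generate $r$. Let two consecutive terms be $[a,b]$ and $[c,d]$, in some order, with $a=b\wedge c$ and $d=b\vee c$. For every $x\in[a,c]$, the interval $[x,x\vee b]$ is perspective to $[a,b]$. Thus $[a,c]\subseteq T_r$. Since intervals are connected, so is $T_r$.

Let $r\prec s$, and take a sequence from an edge of color $s$ to $\ee$. Let $I$ be the last term generating $s$. The next term $J$ is a subinterval of $I$ with $r\le\con(J)<s$. So $J$ contains an edge whose color $t$ satisfies $r\le t<s$, that is, $t=r$. Since $I$ is not an edge, there is a first term that is not an edge. It is perspective to the preceding edge, and both generate $s$. Their union contains a chain of length $3$.
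\end{proof}

\begin{lemma}\label{L:sharp}
For every $k$, some finite distributive lattice $D$ with $k$ dual atoms satisfies $\mu(D)\ge2^k-k-1$.
\end{lemma}

\begin{proof}
Let $|M|=k$. Let $P-M$ be an antichain consisting, for each $S\subseteq M$ with $|S|\ge2$, of $2^k$ elements $r$ with $M(r)=S$. Let $L$ be finite with $\Con L=\Down P$.

Suppose that, for some $S$, the track of every $r$ with $M(r)=S$ contains an edge of a color $q_r\in M-S$. Then the $r\vee q_r$ are $2^k$ distinct join-reducible principal congruences.

Otherwise, for every $S$ there is an $r$ with $M(r)=S$ such that the trace of $\con(T_r)$ is contained in $S$. By Lemma~\ref{L:track}, for each $p\in S$ the track $T_r$ meets an interval generating $p$. Adding these intervals to $T_r$ shows that $S\in\Tr L$. There are $2^k-k-1$ sets $S$.
\end{proof}

\subsection{Three colors}
A family $\mathcal F$ of subsets of a finite set \emph{strongly shatters} $A$ if there is a set $B$ disjoint from $A$ with $B\cup A'\in\mathcal F$ for all $A'\subseteq A$. The reverse Sauer inequality of B.~Bollob\'as, I.~Leader, and A.\,J.~Radcliffe (see \cite{BR}) states that $\mathcal F$ strongly shatters at most $|\mathcal F|$ sets.

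Let $L$ be finite, and let $r_1,\dots,r_t$ be colors no two of which have a common upper bound in $P$. An edge has \emph{type} $i$ if its color is $\ge r_i$. Fix a maximal chain $C$ of $L$; it has edges of all types. The \emph{span} of $i$ is the least interval of $C$ containing all edges of $C$ of type $i$.

\begin{lemma}\label{L:triple}
Let $\tau$ be the number of three-element sets of types whose spans have a common element. Then $L$ has at least $\binom t2+\tau$ join-reducible principal congruences.
\end{lemma}

\begin{proof}
Let $\mathcal F$ consist of the sets $\{i\mid r_i\le\alpha\}$ for $\alpha\in\Princ L$. If such a set has two or more elements, then $\alpha$ is join-reducible. So it suffices to prove that $\mathcal F$ strongly shatters $A$ whenever $|A|\le2$ or $A$ is one of the $\tau$ triples.

Let $K=L/\theta$, where $\theta$ is the join of the colors that are above no $r_i$ with $i\in A$. The colors of $K$ are the remaining elements of $P$. Every edge of $K$ has exactly one type, which is in $A$, and colors of different types have meet zero in $\Con K$. Let $V_i$ be the union of the edges of $K$ of type $i$.

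It is enough to find an element of $K$ in all $V_i$, $i\in A$. Indeed, such an element is a $\theta$-class $X$ that meets an edge of $L$ of type $i$ for each $i\in A$. The set $B=\{j\mid r_j\le\con(X)\}$ is disjoint from $A$. Adding to $X$ the edges with types in $A'$, we get $B\cup A'\in\mathcal F$.

For $|A|\le2$, such an element exists since $K$ is connected. So let $A=\{1,2,3\}$ be one of the triples. The set $V_i$ is the union of the tracks, in $K$, of the colors $s\ge r_i$. By Lemma~\ref{L:track}, it is connected.

Any two of the sets $V_i,V_j$ meet. This is clear if the span of one type ends where the other begins. Otherwise, by symmetry, an edge of type $j$ lies on $C$ between two edges of type $i$. Then $V_i$ contains elements $x,y$ with $r_j\le\con(x,y)$, and a path from $x$ to $y$ in $V_i$ has an edge of type $j$.

Assume that $V_1\cap V_2\cap V_3=\varnothing$. Let $\chi$ be the characteristic function of $V_2$. For $x\prec y$ in $K$, put $f(x,y)=\chi(y)-\chi(x)$ if the edge has type $1$, and $f(x,y)=0$ otherwise. Checking the three types, we obtain
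\begin{equation}\label{E:f}
f(x,y)=\begin{cases}\chi(y)-\chi(x)&\text{if }x,y\in V_1,\\ 0&\text{if }x,y\in V_2\text{ or }x,y\in V_3.\end{cases}
\end{equation}

Let $y\ne z$ cover $x$. We claim that $[x,y\vee z]$ has two maximal chains, one through $y$ and one through $z$, contained in the same $V_i$. Let $s=\con(x,y)$ be of type $i$ and let $s'=\con(x,z)$. If $s'$ is also of type $i$, then $[x,y\vee z]\subseteq V_i$. Otherwise, $s\wedge s'=0$. If $y\le u<y\vee z$, then $u\wedge z=x$, so both $s$ and $s'$ collapse $[y,u]$, and $u=y$. Thus $x\prec y\prec y\vee z$. Since $x,y\in T_s$ and $[z,y\vee z]\subseteq T_s$, the claim follows.

By \eqref{E:f}, the sums of $f$ along these two chains agree. By downward induction on $x$, all maximal chains of $[x,1]$ give the same sum; call it $-g(x)$. Then $f(x,y)=g(y)-g(x)$ on all edges. Hence $g$ is constant on the connected set $V_2\cup V_3$, and $g-\chi$ is constant on $V_1$. This is impossible, since $\chi=1$ on $V_1\cap V_2$ and $\chi=0$ on $V_1\cap V_3$.
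\end{proof}

\section{Preliminaries for the constructions}\label{S:prelim}

\subsection{Distances}
A \emph{distance} on a lattice $K$ is a map $\delta\colon K^2\to D$ such that
\[
\theta_d=\{(x,y)\mid\delta(x,y)\le d\}
\]
is a congruence for every $d\in D$, and $\theta_0$ is the zero congruence. It is \emph{exact} if $d\mapsto\theta_d$ is an isomorphism of $D$ onto $\Con K$. In that case, the principal congruences correspond to the values of $\delta$.

\begin{lemma}\label{L:exact}
Let every $p\in P$ be a value of the distance $\delta$, and let $p\mapsto\gamma_p$ be an isotone map of $P$ into $\Con K$. If
\begin{equation}\label{E:exact}
\con(x,y)=\bigvee(\gamma_p\mid p\le\delta(x,y))\quad\text{for all }x,y\in K,
\end{equation}
then $\delta$ is exact. For $K$ of finite length, \eqref{E:exact} holds provided that every edge has some value $p\in P$ and generates the corresponding $\gamma_p$.
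\end{lemma}

\begin{proof}
By \eqref{E:exact}, $\theta_d=\bigvee(\gamma_p\mid p\le d)$. So $d\mapsto\theta_d$ preserves all joins, and its range contains all principal congruences; hence it is onto. Since every $p$ is a value, $\theta_d\le\theta_e$ implies that $d\le e$. For the last statement, compute both sides of \eqref{E:exact} along a maximal chain of $[x\wedge y,x\vee y]$.
\end{proof}

\subsection{Frames}
A \emph{frame} is a lattice $S$ of finite length with two properties: $S-\{0,1\}$ contains three elements $u_1,u_2,u_3$, each a complement of all other elements of $S-\{0,1\}$; and every edge is perspective to an interval containing $0$ or $1$. A frame is simple, because a congruence collapsing $0$ with some $x>0$ collapses at least two of the $u_j$ with $1$, and dually.

For $R\subseteq P$, let $\Frame R$ consist of $0,1,u_1,u_2,u_3$, of atoms $a_r$ and dual atoms $t_r\succ a_r$ for $r\in R$, and of dual atoms $c_{rs}\succ a_r,a_s$ for $r\le s$ in $R$. Two atoms have at most one common cover below $1$, and each $a_r$ has at least two covers. So this is a frame.

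If $\alpha\colon S\to S'$ preserves joins, then the pairs $(x,y)$ with $\alpha(x)\le y$ form a sublattice of $S\times S'$. We shall use such conditions to define sublattices of products of frames.

\begin{lemma}\label{L:product}
Let $K$ be a sublattice of a finite product of frames $S_i$. Assume that, for each $i$, it contains a copy of $S_i$ obtained by fixing all other coordinates. Then every edge of $K$ changes exactly one coordinate, and edges changing the same coordinate generate the same congruence.
\end{lemma}

\begin{proof}
The kernels $\kappa_i$ of the projections are dual atoms of the distributive lattice $\Con K$, with meet zero. So every congruence is the meet of the $\kappa_i$ above it. Thus all pairs differing only at $i$ generate the same congruence $\varepsilon_i$, and $\con(x,y)=\bigvee(\varepsilon_i\mid x_i\ne y_i)$. If $x\prec y$, then a single $\varepsilon_i$ collapses $x$ and $y$.
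\end{proof}

\subsection{Adding an element}
Let $a<b$ in $K$, where $[a,b]$ is not an edge. To \emph{add an element to $[a,b]$} is to form the lattice $K\cup\{m\}$ in which $m$ is doubly irreducible and $a\prec m\prec b$. All edges of $K$ remain edges.

\begin{lemma}\label{L:add}
Let $\delta$ be a distance on $K$ with $\delta(a,b)=p$. Assume that $\delta(a,x)\ge p$ for all $x>a$ and $\delta(x,b)\ge p$ for all $x<b$. Then
\[
\delta(m,x)=\delta(a,x)\vee\delta(b,x)\qquad(x\in K)
\]
extends $\delta$ to a distance on $K\cup\{m\}$ with no new values. Any other interval of $K$ satisfying assumptions of this form still satisfies them in $K\cup\{m\}$.
\end{lemma}

\begin{proof}
We have $m\vee x=m$ if $x\le a$, and $m\vee x=b\vee x$ otherwise; and dually. If $d\ge p$, then $m$ joins the $\theta_d$-class of $a$ and $b$, which gives a congruence. If $d\ngeq p$, then $\{m\}$ is a new class. By the assumptions, $\{x\mid x\le a\}$ and $\{x\mid x\ge b\}$ are then unions of $\theta_d$-classes, so we again get a congruence. The value $\delta(m,x)$ equals $\delta(a\wedge x,b\vee x)$. Finally, if $m>a'$, then $b>a'$ and $\delta(a',m)\ge\delta(a',b)$; and dually.
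\end{proof}

\subsection{Inflation}
Let $K$ be a lattice with a distance $\delta$. For $x\in K$, let $N_x$ be a bounded lattice with a distance $\delta_x$, such that
\begin{equation}\label{E:small}
\delta_x(0,1)\le\delta(x,y)\quad\text{for all }y\ne x.
\end{equation}
For $x\le y$, let $\varphi_{xy}\colon N_x\to N_y$ and $\psi_{xy}\colon N_y\to N_x$ be maps that do not increase distances and are \emph{adjoint}: $\varphi_{xy}(n)\le m$ iff $n\le\psi_{xy}(m)$. Assume that $\varphi_{xx}$ is the identity and $\varphi_{yz}\varphi_{xy}=\varphi_{xz}$. The \emph{inflation} of $K$ by the \emph{fibers} $N_x$ is
\[
L=\{(x,n)\mid x\in K,\ n\in N_x\},
\]
where $(x,n)\le(y,m)$ iff $x\le y$ and $\varphi_{xy}(n)\le m$. We define the distance of $(x,n)$ and $(y,m)$ as $\delta(x,y)$ if $x\ne y$, and as $\delta_x(n,m)$ if $x=y$.

\begin{lemma}\label{L:inflate}\hfill
\begin{enumerate}
\item $L$ is a lattice, and this is a distance on $L$.
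\item If a congruence of $L$ collapses two elements of a fiber, then it collapses their images under the maps $\varphi$ and $\psi$.
\item An edge $\ee$ of $L$ lies in a fiber or projects onto an edge of $K$. In the second case, if $\con_K(x,y)$ collapses the projection, then $\con_L((x,n),(y,m))$ collapses $\ee$.
\end{enumerate}
\end{lemma}

\begin{proof}
By adjointness, the maps $\varphi$ preserve joins and $0$, the maps $\psi$ preserve meets and $1$, and $\psi_{xy}\psi_{yz}=\psi_{xz}$. So $L$ is a lattice: with $u=x\vee y$ and $w=x\wedge y$,
\begin{align*}
(x,n)\vee(y,m)&=(u,\varphi_{xu}(n)\vee\varphi_{yu}(m)),\\
(x,n)\wedge(y,m)&=(w,\psi_{wx}(n)\wedge\psi_{wy}(m)).
\end{align*}
By \eqref{E:small}, having distance $\le d$ is an equivalence relation on $L$. Let $(x,n)$ and $(y,m)$ be equivalent and let $u\ge x,y$. Then $\varphi_{xu}(n)$ and $\varphi_{yu}(m)$ have distance $\le d$. For $x=y$, this was assumed; for $x\ne y$, both are within distance $d$ of $0$, by \eqref{E:small}. Since $\theta_d$ is a congruence of $K$ and of each fiber, the substitution property for joins follows. Meets are dual. This proves (i).

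For (ii), join with $(y,0)$ or meet with $(x,1)$.

If $(x,n)<(y,m)$ and $x<z<y$, then $(z,\varphi_{xz}(n))$ lies strictly between them. This gives the first part of (iii). Let $\kappa$ be the kernel of the projection $L\to K$. Then $\con_L((x,n),(y,m))\vee\kappa$ is the inverse image of $\con_K(x,y)$. It collapses $\ee$ while $\kappa$ does not, which gives the second part.
\end{proof}

Unless we specify otherwise, a fiber has one element, and $\varphi_{xy}$ is the zero map for $x<y$; its adjoint is constant. On a finite chain in $P\cup\{0\}$ containing $0$, we use the distance $\max\{n,m\}$ for $n\ne m$. The inclusion of one such chain in another has rounding down as its adjoint, and neither map increases distances.

\section{The hub construction}\label{S:hub}

\begin{theorem}\label{T:hub}
Let the ordered set $P$ have a cofinal antichain $M$ of finite size $k$. There is a lattice $L$ with $\Con L\cong\Down P$ whose principal congruences correspond exactly to the elements of $P$ and the joins of subsets of $M$. It is of length at most $\max\{5,4k\}$, and it is finite if $P$ is finite.
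\end{theorem}

We first construct a lattice $K$ whose edges have values in $M$. It contains, for every $r\in P-M$, a connected convex subset from which one can move only by a distance $\ge r$. Then we inflate $K$ along these subsets.

\subsection{The lattice $K$}
List $M$ in some order. For $p\in M$, let $S_p$ consist of $0,1,u_1,u_2,u_3$, an element $v$, and the following elements:
\begin{itemize}
\item atoms $a_r,b_r$ for $r<p$, and dual atoms $c_{rs}\succ a_r,b_s$ for $r\le s<p$;
\item if $p$ is not last, dual atoms $v_r^+\succ v,a_r$ for $r<p$;
\item if $p$ is not first, atoms $v_r^-\prec v$ and dual atoms $t_r\succ v_r^-,b_r$ for $r<p$.
\end{itemize}
The only comparabilities are those implied by this list. The incomparable pairs with an upper bound other than $1$ have the joins
\[
a_r\vee b_s=c_{rs},\quad b_r\vee v_r^-=t_r,\quad v_r^-\vee v_s^-=v,\quad a_r\vee v=a_r\vee v_s^-=v_r^+.
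\]
So $S_p$ is a lattice. The edge $[v_r^-,v]$ is perspective to $[t_r,1]$, and the displayed joins show that the other edges avoiding $0$ and $1$ are perspective to intervals containing $0$. Thus $S_p$ is a frame. Its length is at most $4$, and at most $3$ if $p$ is first or last.

For $p\ne q$, define $\alpha_{pq}\colon S_p\to S_q$ by
\[
\alpha_{pq}(x)=\begin{cases}0&\text{if }x\le v,\\ v_r^-&\text{if }x\vee v=v_r^+\text{ and $S_q$ has an element }v_r^-,\\ v&\text{otherwise.}\end{cases}
\]
This map is isotone and depends only on $x\vee v$. It preserves joins, because the images of two distinct elements $v_r^+,v_s^+$ have join $v=\alpha_{pq}(1)$. So
\[
K=\Bigl\{x\in\prod_{p\in M}S_p\Bigm|\alpha_{pq}(x_p)\le x_q\text{ for all }p\ne q\Bigr\}
\]
is a lattice. It contains the \emph{hub} $h=(v,\dots,v)$ and all tuples comparable with $h$. For $z\in S_p$, it also contains the tuple $z[p]$ with $z$ at $p$ and $v$ elsewhere. Hence Lemma~\ref{L:product} applies. The distance
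\[
\delta(x,y)=\bigvee(p\in M\mid x_p\ne y_p)
\]
has as its values the joins of all subsets of $M$.

\begin{lemma}\label{L:shape}
Let $x\in K$ be incomparable with $h$ and differ from $h$ in at least two coordinates. Then there is an $r$ such that all coordinates of $x$ are in $\{v,a_r,v_r^+,v_r^-,t_r\}$, and some coordinate is $a_r$ or $v_r^+$.
\end{lemma}

\begin{proof}
There are $p\ne q$ with $x_p\nleq v$ and $x_q\ngeq v$. For any such pair, $\alpha_{pq}(x_p)\le x_q$ forces $x_p\in\{a_r,v_r^+\}$ and $x_q\in\{v_r^-,t_r\}$ for some $r$. Any further coordinate different from $v$ forms such a pair with $p$ or with $q$, so it has the same subscript $r$.
\end{proof}

\subsection{Lanes}
For $r\in P-M$, the \emph{lane} $C_r$ is the set of those $x\in K$, incomparable with $h$, in which every coordinate is $v$ or has $r$ as a subscript. Here $c_{rs}$ has both $r$ and $s$ as subscripts.

\begin{lemma}\label{L:lane}\hfill
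\begin{enumerate}
\item $C_r$ is convex and connected.
\item The elements in more than one lane are the $c_{rs}[p]$ with $r<s$; they lie in $C_r$ and $C_s$ only.
\item If $x\in C_r$, $x\le y$, and $y$ lies in a lane, then $y\in C_r$.
\item If $x\in C_r$ and $y\in K-\{x\}$, then $r\le\delta(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The elements incomparable with $h$ form a convex set, and every three-element chain in $S_p-\{0,1\}$ has $v$ in the middle. So $C_r$ is convex, and it suffices to connect its elements by comparabilities.

For $p\in M(r)$, the elements of $C_r$ of the form $z[p]$ are connected to $a_r[p]$, since $a_r\prec c_{rr}\succ b_r$. Any other $x\in C_r$ has a coordinate $x_p\in\{a_r,v_r^+\}$, by Lemma~\ref{L:shape}. For $q\ne p$, we have $x_q\wedge v\ge\alpha_{pq}(x_p)>0$, so $x_q\wedge v\in\{v,v_r^-\}$. Hence $x\wedge a_r[p]\in C_r$, which connects $x$ to $a_r[p]$. Finally, let $p$ precede $q$ in $M(r)$. The tuple with $v_r^+$ at $p$, $t_r$ at $q$, and $v$ elsewhere is in $C_r$. It is connected to $a_r[p]$, as we have just seen, and it is above $t_r[q]$.

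(ii) follows from Lemma~\ref{L:shape}.

(iii) Let $y\in C_s$ and choose $p$ with $x_p\nleq v$. Since $x_p\le y_p<1$, the element $y_p$ has $r$ as a subscript. It also has $s$ as a subscript. So either $r=s$, or $y_p$ is $c_{rs}$ or $c_{sr}$. In the latter case, $y=y_p[p]\in C_r$ by Lemma~\ref{L:shape}.

(iv) Let $y\in K$ agree with $x$ on $M(r)$; we show that $y=x$. Choose $p,q$, possibly equal, with $x_p\nleq v$ and $x_q\ngeq v$. Both are in $M(r)$. Let $o\in M-M(r)$, so $x_o=v$. Since $S_o$ has no element with subscript $r$, we get $y_o\ge\alpha_{po}(x_p)=v$. If $y_o>v$, then $\alpha_{oq}(y_o)$ is $v$ or some $v_s^-$ with $s\ne r$, and neither is below $x_q=y_q$. So $y_o=v$.
\end{proof}

\subsection{Proving Theorems~\ref{T:hub} and~\ref{T:main}}

\begin{proof}[Proof of Theorem~\ref{T:hub}]
Let $N_x=\{0\}\cup\{r\mid x\in C_r\}$. By Lemma~\ref{L:lane}, this is a chain of at most three elements, and \eqref{E:small} holds. For $x\le y$, either $N_x\subseteq N_y$ or $N_y=\{0\}$; let $\varphi_{xy}$ be the inclusion or the zero map, accordingly. Since lanes are convex, $\varphi_{yz}\varphi_{xy}=\varphi_{xz}$. Let $L$ be the inflation. The values of its distance are the elements listed in the theorem. We verify that it is exact, using Lemma~\ref{L:exact}.

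By Lemmas~\ref{L:product} and~\ref{L:inflate}(iii), the edges not in a fiber have values in $M$, and those with value $p$ generate one congruence, $\gamma_p$. By Lemmas~\ref{L:lane}(i) and~\ref{L:inflate}(ii),
\[
\gamma_r=\con((x,0),(x,r))
\]
does not depend on $x\in C_r$. The remaining edges are $(y,r)\prec(y,s)$, where $y=c_{rs}[p]$ and $r<s$. Such an edge is collapsed by $\gamma_s$, and $\psi$ maps it onto the fiber $\{0,s\}$ over $b_s[p]$. So it generates $\gamma_s$. The fiber over $y$ also shows that $\gamma_r\le\gamma_s$.

Let $r<p\in M$. The elements $0[p],u_1[p],u_2[p],u_3[p],1[p]$ have one-element fibers, so they give a sublattice $\mathsf M_3$ of $L$. Therefore, $\gamma_p$ collapses the interval from $0[p]$ to $1[p]$, including the fiber over $a_r[p]$. Thus $\gamma_r\le\gamma_p$, and the distance is exact.

The length of $K$ is at most $3$ for $k=1$ and at most $4k-2$ for $k\ge2$. Consider the elements of a finite chain of $L$ that lie over lanes. By Lemma~\ref{L:lane}(iii), their second coordinates form a nondecreasing sequence in a single $N_y$. So at most two steps of the chain stay within a fiber, which gives the bound on the length of $L$.
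\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The bounds follow from Lemma~\ref{L:lower} and Theorem~\ref{T:hub}. They are attained by Illustration~\ref{I:Boolean} and Lemma~\ref{L:sharp}.
\end{proof}

\section{Proving Theorem~\ref{T:equal}}\label{S:equal}

\subsection{Necessity}
Let the finite lattice $L$, with $\Con L=D$, have exactly $\binom k2$ join-reducible principal congruences. By Lemma~\ref{L:lower}, they all have traces with at least two elements. Moreover, any word $\ww$ with letter set $M$ and $\Alphs\ww\subseteq\Tr L$ satisfies $\Alphs\ww=\Tr L$.

Let $R\subseteq P-M$ be connected; we show that $M(R)\in\Tr L$. We may assume that $R$ is an up-set of $P-M$. By Lemma~\ref{L:track}, the set $X=\bigcup_{r\in R}T_r$ is connected, and for every $p\in M(R)$ it meets an interval generating $p$. If an edge of color $q\in M$ meets $T_r$, where $r\in R$, then $r\vee q$ is principal with trace $\{q\}$. So it is join-irreducible, and $r<q$. Thus the trace of $\con(X)$ is contained in $M(R)$. Adding the intervals to $X$, we get $M(R)\in\Tr L$.

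It remains to find a caterpillar word $\ww$ with letter set $M$ and $\Alphs\ww\subseteq\Tr L$. The principal congruences of $L/\bigvee(P-M)$ correspond to the members of $\Tr L$. Let $\ww_0$ be the sequence of colors on a maximal chain of this quotient; then $\Alphs\ww_0\subseteq\Tr L$. By Lemma~\ref{L:triple}, no element of the chain lies in three spans.

If the spans of two letters $b$ and $l$ share an edge, call their intersection an \emph{overlap}. Distinct overlaps have no common element, and this overlap has no letters but $b$ and $l$. Let $b$ occur first. Then the letter preceding the overlap is $b$. The letter following it is $b$ if the span of $l$ lies inside that of $b$, and $l$ otherwise. In the first case, replace the overlap by the single letter $l$; in the second, delete it. Having done this for all overlaps, shorten every run of equal letters to one letter.

The resulting word $\ww$ has letter set $M$. A factor of $\ww$ of length at least $2$ keeps its letter set when the overlaps in it are restored, so $\Alphs\ww\subseteq\Alphs\ww_0$. Any other letter between two occurrences of $b$ in $\ww$ comes from an overlap of the first kind. So it occurs once, and both its neighbors are $b$. Hence $\ww$ is a caterpillar word.

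\subsection{Choosing factors}
Conversely, let $\ww=p_1\cdots p_m$ be as in Theorem~\ref{T:equal}.

\begin{lemma}\label{L:factors}
There are intervals $I_r\subseteq\{1,\dots,m\}$, for $r\in P-M$, such that $I_r$ has letter set $M(r)$, and $I_s\subseteq I_r$ whenever $r<s$.
\end{lemma}

\begin{proof}
For each position $i$, at most one letter other than $p_i$ occurs on both sides of $i$. Let $I$ be a maximal interval with letter set $T$, and let $J$ be an interval with letter set $S\subseteq T$, where $|S|\ge2$. Then $J\subseteq I$, since otherwise a position with a letter outside $T$ separates $I$ from $J$. So every $T\in\Alphs\ww$ with $|T|\ge2$ has a largest interval $I(T)$, and $I(T)$ increases with $T$. If $|M(r)|\ge2$, put $I_r=I(M(r))$.

Now let $p\in M$, and let $Z$ be a connected component of $\{s\in P-M\mid M(s)=\{p\}\}$. Let $R$ be the set of those $r$ with $|M(r)|\ge2$ that are below an element of $Z$. For $r,r'\in R$, the set $Z\cup\{r,r'\}$ is connected, so $T=M(r)\cup M(r')\in\Alphs\ww$.

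We claim that $I_r$ and $I_{r'}$ share an occurrence of $p$. If not, we may assume that the last occurrence $i$ of $p$ in $I_r$ precedes all those in $I_{r'}$. Then $p_{i+2}=p$, the letter $p_{i+1}$ occurs only once, and $i+1\in I(T)$. If $p_{i+1}\in M(r)$, then $i+2\in I_r$. If $p_{i+1}\in M(r')$, then $i+1\in I_{r'}$, and so $i\in I_{r'}$. Both contradict the choice of $i$.

Pairwise intersecting intervals of a finite chain have a common element. Applying this to the chain of occurrences of $p$, we find an occurrence $i$ lying in all $I_r$, $r\in R$. Put $I_s=\{i\}$ for all $s\in Z$.
\end{proof}

\subsection{The construction}
Let $S_i=\Frame\{r\mid i\in I_r\}$. For $i<j$, let $\alpha_{ji}\colon S_j\to S_i$ map $0$ to $0$ and every other element to $1$, with the following exceptions:
\begin{gather*}
\alpha_{i+1,i}(a_r)=t_r\qquad\text{if }i,i+1\in I_r;\\
\alpha_{i,i-1}(u_2)=u_1,\quad\alpha_{i+1,i}(u_3)=u_2,\quad\alpha_{i+1,i-1}(u_3)=u_1\qquad\text{if }p_{i-1}=p_{i+1}.
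\end{gather*}
In each map, the exceptions take distinct atoms to distinct dual atoms, so joins are preserved. Let
\[
K_0=\{x\in S_1\times\dots\times S_m\mid\alpha_{ji}(x_j)\le x_i\text{ for all }i<j\},
\]
with the distance $\delta(x,y)=\bigvee(p_i\mid x_i\ne y_i)$. For $z\in S_i$, the lattice $K_0$ contains $z[i]=(1,\dots,1,z,0,\dots,0)$, with $z$ at $i$. So Lemma~\ref{L:product} applies.

\emph{Every value of $\delta$ is the join of a factor of $\ww$.} Indeed, let $x$ and $y$ differ at $j$ and $j'$ but have the same entry $z$ at $i$, where $j<i<j'$. Then $z$ is above a nonzero value of $\alpha_{j'i}$, and $\alpha_{ij}(z)\ne1$. By the list of exceptions, $z=u_2$, $j=i-1$, $j'=i+1$, and $p_{i-1}=p_{i+1}$. So the positions where $x$ and $y$ differ either form an interval, or are two positions with the same letter.

Let $p_{i-1}=p_{i+1}=p$. Consider
\[
a=(1,\dots,1,u_1,u_2,0,0,\dots,0),\qquad b=(1,\dots,1,1,u_2,u_3,0,\dots,0),
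\]
with $u_2$ at $i$. The interval $[a,b]$ of $K_0$ is a covering square. If $x\ge a$ and $x_{i-1}=u_1$, then $x_i=u_2$ and $x_j=0$ for $j>i+1$. If $x\le b$ and $x_{i+1}=u_3$, then $x_i=u_2$ and $x_j=1$ for $j<i-1$. So $\delta(a,x)\ge p$ for $x>a$, and $\delta(x,b)\ge p$ for $x<b$.

Using Lemma~\ref{L:add}, add an element to each of these squares, turning it into an $\mathsf M_3$. In the resulting lattice $K$, all edges have values in $M$, and edges with the same value generate the same congruence.

For $r\in P-M$, let $C_r$ consist of $a_r[i]$ and $t_r[i]$ for $i\in I_r$, and of the tuples $(1,\dots,1,t_r,a_r,0,\dots,0)$, with $t_r$ at $i$, for $i,i+1\in I_r$. This is a chain whose consecutive elements form edges of $K$. For $x\in C_r$, let $N_x=\mathsf M_3$, with all nonzero distances equal to $r$. For $x=c_{rs}[i]$ with $r<s$, let $N_x=\{0,r,s\}$.

To verify \eqref{E:small}, let $\delta_x(0,1)=r$ and $I_r=\{i,\dots,i'\}$. Then $\alpha_{ij}(x_i)=1$ for $j<i$, and $x_{i'}$ is above no nonzero value of $\alpha_{ji'}$ for $j>i'$. So an element $y\in K_0$ agreeing with $x$ on $I_r$ has entries $1$ before $I_r$ and $0$ after it, and therefore equals $x$. Hence $r\le\delta(x,y)$ for $y\in K_0-\{x\}$. By the formula in Lemma~\ref{L:add}, the same holds for the added elements.

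Fix an atom $o$ of $\mathsf M_3$. Let $x\prec y$, where $x\in C_r$ and either $y\in C_r$, or $x=a_r[i]$ and $y$ is $c_{rs}[i]$ or $c_{sr}[i]$ with $s\ne r$. Put $e=o$ in the first case and $e=r$ in the second, and define
\[
\varphi_{xy}(n)=\begin{cases}0&\text{if }n\le o,\\ e&\text{otherwise,}\end{cases}\qquad
\psi_{xy}(n)=\begin{cases}1&\text{if }n\ge e,\\ o&\text{otherwise.}\end{cases}
\]
These maps are adjoint and do not increase distances. For any $x<y<z$ in $K$, both $\varphi_{yz}\varphi_{xy}$ and $\varphi_{xz}$ are zero. So we can form the inflation $L$.

The displayed maps exchange the pairs $(o,1)$ and $(0,e)$. By Lemma~\ref{L:inflate}(ii), all edges of the fibers over $C_r$ generate one congruence, $\gamma_r$. Over $c_{rs}[i]$, the pairs $(0,r)$ and $(0,s)$ generate $\gamma_r$ and $\gamma_s$, so $\gamma_r\le\gamma_s$. Such an $i$ exists for all $r<s$, by Lemma~\ref{L:factors}. The pair $(r,s)$ also generates $\gamma_s$, since $\psi$ takes it to $(o,1)$ over $a_s[i]$.

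By Lemma~\ref{L:inflate}(iii), the edges of value $p\in M$ generate one congruence, $\gamma_p$. If $r<p$, then $p=p_i$ for some $i\in I_r$, and the $\mathsf M_3$ from $0[i]$ to $1[i]$ gives $\gamma_r\le\gamma_p$, as in Section~\ref{S:hub}. By Lemma~\ref{L:exact}, the distance on $L$ is exact.

It remains to count the members of $\Alphs\ww$ with at least two elements. Write each pair of adjacent letters of $\ww$ as a two-element set, and drop immediate repetitions. Since $\ww$ is a caterpillar word, we get a list of $k-1$ sets, one for each letter after the first. Every member to be counted is the union of a nonempty interval of this list. So there are at most $\binom k2$ of them, and $\mu(D)\le\binom k2$. With Lemma~\ref{L:lower}, this proves Theorem~\ref{T:equal}.

\begin{proof}[Proof of Corollary~\ref{C:three}]
For a caterpillar word on three letters, $\Alphs\ww$ consists of all subsets of $M$ except one pair $\{p,q\}$, and any pair can be the exception. Since $r<s$ implies that $M(s)\subseteq M(r)$, a connected set $R$ with $M(R)=\{p,q\}$ contains an element $r$ with $M(r)=\{p,q\}$. Such an $r$ exists iff $p\wedge q$ is not below the third element of $M$. Now apply Theorems~\ref{T:main} and~\ref{T:equal}.
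\end{proof}

\section{Proving Theorem~\ref{T:cubic}}\label{S:cubic}

\subsection{The upper bound}
Let $P=\{p_1,\dots,p_n\}$, and form the Zimin words $Z_1=p_1$ and $Z_{j}=Z_{j-1}p_jZ_{j-1}$. In a nonempty factor of $Z_n$, the letter $p_j$ of largest index occurs once, between a suffix and a prefix of $Z_{j-1}$. So the letter set of the factor is $\{p_1,\dots,p_i\}\cup\{p_j\}$ for some $0\le i<j$.

Replace each letter $s$ of $Z_n$ by the \emph{$s$-block} $s\,r_1\,s\,r_2\cdots r_l\,s$, where $r_1,\dots,r_l$ are the elements of $P$ strictly below $s$; for $l=0$, the block is $s$. Label the edges of a chain $C$ by the resulting word, and let the distance of two elements of $C$ be the join of the labels between them. A factor of length at least $2$ that meets an $s$-block contains a letter $s$ of that block. So every distance is the join of a factor of $Z_n$.

On $C\times C$, take the join of the distances in the two coordinates. For every $s\in P$, add an element to each interval $\ee\times J$, where $\ee$ is an edge labeled $s$, and $J$ is an edge labeled $s$ or an $s$-block. Lemma~\ref{L:add} applies, since $J$ begins and ends with $s$. Call the resulting lattice $L$.

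The added element and the four corners of $\ee\times J$ form an $\mathsf M_3$. It follows that all edges of $L$ with value $s$ generate the same congruence $\gamma_s$, and that $\gamma_r\le\gamma_s$ for $r<s$. So the distance is exact by Lemma~\ref{L:exact}.

Every value is the join of an initial segment of $p_1,\dots,p_n$ and at most two further elements. A set of this form with at least three elements is determined by its last three elements. Hence
\[
\mu(D)\le\binom n2+\binom n3=\binom{n+1}3.
\]

\subsection{The lower bound}
There is an $\varepsilon>0$ such that, for all sufficiently large even $k$, some $3$-regular graph on $k$ vertices has at least $\varepsilon k$ edges between any set of $k/2$ vertices and its complement; see B.~Bollob\'as \cite{Bol}. Let $P$ consist of the vertices and edges of this graph, each edge below its two ends. It has $5k/2$ elements. By adding at most four isolated elements, we reach any large $n$.

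Let $L$ be finite with $\Con L=\Down P$. Every vertex occurs as a color on every maximal chain. Fix such a chain, and choose $x$ on it so that exactly $k/2$ vertices occur below $x$. Among the edges of the graph joining these vertices to the others, we can greedily select pairwise disjoint ones $r_1,\dots,r_t$, with $t\ge\varepsilon k/5$. No two of them have a common upper bound in $P$, and all their spans contain $x$. By Lemma~\ref{L:triple}, $\mu(\Down P)\ge\binom t3$.

This proves the bound for large $n$. After decreasing $c$, Illustration~\ref{I:Boolean} covers the remaining $n\ge2$.

\section{Proving Theorem~\ref{T:minimal}}\label{S:minimal}

Statement (ii) is Theorem~\ref{T:hub} for $k\le2$.

\subsection{Infinite lattices}
Let $L$ be a minimal representation of $D$, and let $P$ be the ordered set of its join-irreducible principal congruences. These are compact, and $\Con L$ is distributive, so they are completely join-prime. Hence $\Con L\cong\Down P$ as soon as every principal congruence is a join of elements of $P$.

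Assume first that all nonzero principal congruences are in $P$. Fix $a\ne b$ in $L$. The congruences $\con(X)$, for finite $X\supseteq\{a,b\}$, form a cofinal subset of $P$. By \eqref{E:union}, it is closed under joins. Since its members are join-irreducible, it is a chain.

Otherwise, the unit congruence is principal and is the join of two smaller congruences, each a join of elements of $P$. So $\Con L\cong\Down P$ and, by compactness, $P$ has a finite cofinal antichain $M$. Lemma~\ref{L:lower} yields $|M|\le2$. This proves the necessity in (i).

For the sufficiency, in view of (ii), we may assume that $P$ has a strictly increasing cofinal sequence $(p_\xi)_{\xi<\lambda}$, where $\lambda$ is a limit ordinal. For $Q\subseteq P$, say that a lattice with a distance \emph{realizes} $Q$ if the nonzero values of $\delta$ are the elements of $Q$, each of them is attained on an edge, and
\[
\delta(x,y)\le\delta(x',y')\quad\text{implies that}\quad\con(x,y)\le\con(x',y').
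\]
By Lemma~\ref{L:exact}, a lattice realizing $P$ is a minimal representation of $\Down P$.

\begin{lemma}\label{L:step}
Let $K$ realize $Q$, and let $p\in P$ be strictly above all elements of $Q$. Then $K$, with its distance, is a convex sublattice of a bounded lattice realizing $Q\cup\{p\}$. If $K$ is bounded, the same holds with $\{r\in P\mid r\le p\}$ in place of $Q\cup\{p\}$.
\end{lemma}

\begin{proof}
For the first statement, adjoin new bounds and two elements complementary to each other and to all of $K$. Give the distance $p$ to all pairs of distinct elements not both in $K$. Each such pair generates the unit congruence.

Let $K$ be bounded. To $\Frame\{r\mid r<p\}$, add an atom $e$ below $t_r$ for all $r\in Q$. This is again a frame; give all its pairs of distinct elements the distance $p$. For $r\in Q$, choose an edge $x_r\prec y_r$ of $K$ with value $r$. Inflate the frame by the fibers
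\[
N_e=K,\qquad N_{t_r}=[x_r,1]\ \ (r\in Q),\qquad N_{a_r}=\{0,r\},\qquad N_{c_{rs}}=\{0,r,s\}\ \ (r<s).
\]
The maps $\varphi$ from $N_{a_r}$ and $N_{a_s}$ to $N_{c_{rs}}$ are the inclusions. For $r\in Q$, the map $N_e\to N_{t_r}$ is $n\mapsto n\vee x_r$, with the inclusion as adjoint. The map $N_{a_r}\to N_{t_r}$ identifies $\{0,r\}$ with $\{x_r,y_r\}$, with adjoint $n\mapsto n\wedge y_r$. No chain of the frame has three nontrivial fibers, so the maps compose as required.

By Lemma~\ref{L:inflate}(iii), two elements in different fibers generate a congruence collapsing $0\prec u_1$, hence the unit congruence. Since $K$ realizes $Q$, Lemma~\ref{L:inflate}(ii) shows that any two elements of a fiber at distance $r$ generate $\gamma_r=\con((a_r,0),(a_r,r))$. The fiber over $c_{rs}$ gives $\gamma_r\le\gamma_s$ for $r<s$. So the inflation is the required lattice, with $K$ as the fiber over $e$.
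\end{proof}

Starting from the one-element lattice, construct an increasing sequence of bounded lattices $L_\xi$, $\xi<\lambda$, by applying Lemma~\ref{L:step} with $p=p_\xi$ to the union of the earlier lattices. Use its first statement at nonzero limit ordinals and its second statement otherwise. Each lattice is convex in the later ones, so edges remain edges. Therefore, at every stage the union of the lattices realizes the union of the sets they realize. In particular, $\bigcup_{\xi<\lambda}L_\xi$ realizes $P$, completing the proof of (i).

\subsection{Length $8$ is needed}
Let $P$ be the $14$-element ordered set with the coverings
\[
c_j\prec r\prec s_i\prec p,\qquad c_j\prec r'\prec s_i'\prec q\qquad(1\le i\le3,\ 1\le j\le4).
\]
Assume that $L$ is a minimal representation of $\Down P$ of length at most $7$. By \eqref{E:union} and minimality,
\begin{equation}\label{E:comp}
\parbox{0.8\textwidth}{if two subsets of $L$ meet, then the congruences they generate are comparable, or they are $p$ and $q$.}
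\end{equation}

By Lemma~\ref{L:track}, the union of $T_r,T_{s_1},T_{s_2},T_{s_3}$ is connected and meets an interval generating $p$. By \eqref{E:comp}, its edges have colors $\le p$. So it lies in a class $X=[0_X,1_X]$ of $p$ with $\con(X)=p$, and every edge leaving $X$ has color $q$. The tracks $T_{s_i}$ are pairwise disjoint by \eqref{E:comp}, so one of them avoids $0_X$ and $1_X$. It contains a chain of length $3$; hence $X$ is of length at least $5$.

We also have
\begin{equation}\label{E:noq}
\con(0_X,y)\ne q\quad\text{for all }y>0_X,
\end{equation}
and dually. Indeed, otherwise take $x\in T_r$. Then $\con(x,x\vee y)\le q\le p\vee\con(x,x\vee y)$, so $\con(x,x\vee y)=q$. This contradicts \eqref{E:comp}, as $r$ and $q$ are incomparable.

Symmetrically, we obtain a class $Y=[0_Y,1_Y]$ of $q$. By Lemma~\ref{L:track}, some maximal chain of $Y$ has edges of colors $r'$, $s_1'$, and $q$, none of which is $\le p$. If $0_X=0$, then every $y$ is congruent to $y\vee1_X$ modulo $p$. So joining this chain with $1_X$ gives a chain of length at least $3$ above $X$, and $L$ is of length at least $8$, a contradiction. By duality and symmetry, neither $X$ nor $Y$ contains $0$ or $1$. The bound on the length now implies that $0\prec0_X$ and $1_X\prec1$, with color $q$, and $0\prec0_Y$ and $1_Y\prec1$, with color $p$.

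Let $f$ and $g$ be the quotient maps of $L$ by the congruences $P-\{p\}$ and $P-\{q\}$, respectively. Then $g$ is constant on $X$, and $f$ has a constant value $v$ on $Y$, which is both an atom and a dual atom of $f(L)$. Also, $f(0_X)=0$ and $g(1_Y)=1$.

Let $x\prec y$, where $x\in X$ and $y\notin X$; so $f(y)=f(x)$ and $g(y)>g(x)$. If $f(x)\ngeq v$, then $z=(y\wedge1_Y)\vee0_X$ satisfies
\[
f(z)=0=f(0_X),\qquad g(z)=g(y)\ne g(0_X).
\]
By minimality, $\con(0_X,z)=q$, contrary to \eqref{E:noq}. Together with the dual argument, this shows that $f(x)\in\{0,v,1\}$ whenever an edge leaves $X$ at $x$.

Each $T_{c_j}$ is connected and meets both $T_r\subseteq X$ and $T_{r'}$, which is disjoint from $X$ by \eqref{E:comp}. So it contains an element $x_j\in X$ at which an edge leaves $X$. Two of these four elements, say $x_1$ and $x_2$, have the same image under $f$. Then they lie in one class $Z$ of the congruence $P-\{p,q\}$, and $\con(Z)\ge c_1\vee c_2$. The class $Z$ meets $X$ and an edge of color $q$. By \eqref{E:comp}, the principal congruence $\con(Z)$ is below both $p$ and $q$. By minimality, it is one of the $c_j$. This contradiction proves (iii).

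\end{document}
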